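\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bT}{\mathbb T}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ls}{\lesssim}
\newcommand{\dt}{\partial_t}
\newcommand{\dr}{\partial_r}
\newcommand{\dz}{\partial_z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

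\title[Axially symmetric MHD by vanishing elasticity]{Axially symmetric ideal MHD with vacuum under the Rayleigh--Taylor sign condition: a short proof by vanishing elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of X.~Gu's local well-posedness theorems for the axially symmetric plasma--vacuum problem in incompressible ideal magnetohydrodynamics. The data lie in the weighted space $H^4_{r,z}$, and the Rayleigh--Taylor sign condition is required only where the two magnetic fields are collinear. We regularize the Lagrangian equations by a small elastic force in the axial direction. The regularized system is semilinear and is solved by Picard iteration. It keeps the structure of the original system, so that one linear energy estimate gives both the uniform bound and uniqueness.
\end{abstract}

\maketitle

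\section{Introduction}

\subsection{Eulerian formulation}
Let $(r,\theta,z)$ be cylindrical coordinates, with $z\in\bT$. An axially symmetric plasma column is separated by vacuum from a conducting wall $r=R_S$. Its velocity $u$, magnetic field $B$ and pressure $P$ obey
\begin{equation}\label{euler}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla(P+\frac12|B|^2)=B\cdot\nabla B,\\
\dt B+u\cdot\nabla B=B\cdot\nabla u,\\
\Div u=\Div B=0.
\end{cases}
\end{equation}
The vacuum carries the field $C(t)r^{-1}e_\theta$. The interface starts at $r=R_0<R_S$ and is transported by $u$. On it, $B$ is tangent and
\[
P+\tfrac12|B|^2=\frac{C(t)^2}{2r^2}.
\]
The amplitude $C$ solves an ordinary differential equation, written out below. The model is derived in \cite{GuNC}.

\subsection{Lagrangian reformulation}
We work on the meridian section $\Omega=(0,R_0)\times\bT$, with free boundary $\Gamma=\{r=R_0\}$ and axis $\{r=0\}$. From now on $\nabla=(\dr,\dz)$. Let $(R,\Theta,Z)$ be the position of the particle that starts at $(r,\theta,z)$. Let $(v^r,v^\theta,v^z)$, $(b^r,b^\theta,b^z)$ and $q$ be the values of $u$, $B$ and $P+\frac12|B|^2$ at that position, and let $v_0$, $b_0$ be the initial fields. Put
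\[
\zeta=(R,Z),\quad \nu=(v^r,v^z),\quad b=(b^r,b^z),\quad \cF=D\zeta,\quad \cA=\cF^{-T},\quad X=b_0^r\dr+b_0^z\dz .
\]
For a field $W=(W^r,W^z)$ with Jacobian matrix $DW$, define
\[
D_\zeta W=DW\,\cF^{-1},\qquad \Div_\zeta W=\tr D_\zeta W+\frac{W^r}{R},\qquad \curl_\zeta W=(D_\zeta W)_{12}-(D_\zeta W)_{21}.
\]
We omit the subscript when $\zeta$ is the identity. The induction equation integrates to
\begin{equation}\label{frozen}
b=X\zeta,\qquad b^\theta=R\Big(X\Theta+\frac{b_0^\theta}{r}\Big).
\end{equation}
With these abbreviations, the system studied in \cite{Gu} is
\begin{equation}\label{mhd}
\begin{cases}
\dt\zeta=\nu,\qquad \dt\Theta=v^\theta/R,\qquad \Div_\zeta\nu=0&\text{in }\Omega,\\
\dt\nu+\cA\nabla q=Xb+R^{-1}\big((v^\theta)^2-(b^\theta)^2\big)e_r&\text{in }\Omega,\\
\dt v^\theta=Xb^\theta+R^{-1}(b^rb^\theta-v^rv^\theta)&\text{in }\Omega,\\
q=C^2/(2R^2)&\text{on }\Gamma,\\
(R,\Theta,Z,v)|_{t=0}=(r,\theta,z,v_0).
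\end{cases}
\end{equation}
Here $e_r=(1,0)$, the number $C(0)$ is given, and
\begin{equation}\label{Ceq}
C'=AC,\qquad A=\frac{\int_\bT(v^r\dz Z-v^z\dz R)(R_0,z)\,dz}{\int_\bT\big(\ln(R_S/R)\,\dz Z\big)(R_0,z)\,dz}.
\end{equation}

\subsection{Previous works}
For the Euler equations with a free surface, local well-posedness under the Rayleigh--Taylor sign condition goes back to Wu \cite{Wu} in the irrotational case. With vorticity, the energy estimates are due to Christodoulou and Lindblad \cite{CL}. Solutions were constructed by Lindblad \cite{Li}, using Nash--Moser iteration, and by Coutand and Shkoller \cite{CS}, using tangential smoothing of the flow map.

For incompressible MHD under the sign condition, Hao and Luo \cite{HL} proved a priori estimates. When the vacuum field vanishes, Gu and Y.~Wang \cite{GW} constructed solutions, and low regularity theories have since been developed by Ifrim, Pineau, Tataru and Taylor \cite{IPTT} and by Hao and Yang \cite{HY}. For a nonzero vacuum field that is nowhere collinear with the plasma field, well-posedness was proved by Sun, Wang and Zhang \cite{SWZ}, and by Gu \cite{GuNC} for \eqref{mhd}. Liu and Xin \cite{LX} treat general interfaces and reach the sign condition through a vanishing surface tension limit.

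The two theorems below are due to Gu \cite{Gu}. His proof follows the scheme of \cite{GW}. The flow map is smoothed on the boundary, and a corrector is added to its evolution to cancel the errors caused by the smoothing. The resulting system is solved by linearization, artificial viscosity and a contraction argument, for which \cite{Gu} refers to \cite{GW}. The contribution of the present paper is a proof that replaces this construction by one semilinear system.

\section{Main Result}
Let $\norm{\cdot}_k$ be the norm of the space $H^k=H^k_{r,z}(\Omega)$ defined in Section~\ref{notation}, and set
\[
\mathfrak E(t)=\norm{(v^r,v^\theta,v^z)}_4^2+\norm{(R,Z)}_4^2+\norm{(b^r,b^\theta,b^z)}_4^2,\qquad M_0=\norm{(v_0,b_0)}_4 .
\]
The norm of $Z$ is taken over one period. The data are assumed to satisfy
\begin{equation}\label{data}
\begin{gathered}
v_0,b_0\in H^4,\qquad v_0^r=v_0^\theta=b_0^r=b_0^\theta=0\ \text{ on the axis},\\
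\Div(v_0^r,v_0^z)=\Div(b_0^r,b_0^z)=0\ \text{ in }\Omega,\qquad b_0^r=0\ \text{ on }\Gamma.
\end{gathered}
\end{equation}
A solution of \eqref{mhd}--\eqref{Ceq} on $[0,T]$ is understood to have $\mathfrak E$ bounded, $q\in L^\infty(0,T;H^1)$, and $R=v^r=v^\theta=b^\theta=0$ on the axis. The initial pressure $q_0$ is determined by the divergence of the momentum equation and the boundary condition at $t=0$. We write
\[
a_0=-\dr\Big(q_0-\frac{C(0)^2}{2r^2}\Big)\Big|_\Gamma .
\]

\begin{theorem}\label{thm1}
Assume \eqref{data}, and let $a_0\ge\lambda>0$ on $\Gamma$. Then, for some $T_0>0$, problem \eqref{mhd}--\eqref{Ceq} has exactly one solution on $[0,T_0]$. It satisfies $q\in C([0,T_0];H^4)$ and
\begin{equation}\label{bound}
\sup_{[0,T_0]}\mathfrak E\le c_0(1+M_0^2),
\end{equation}
where $c_0$ depends only on $R_0$, $R_S$ and the period.
\end{theorem}

\begin{theorem}\label{thm2}
The conclusions of Theorem~\ref{thm1} hold if the inequality $a_0\ge\lambda>0$ is assumed only on the set $\gamma=\Gamma\cap\{b_0^z=0\}$.
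\end{theorem}

\begin{remark}
When $C(0)\ne0$, the set $\gamma$ consists of the points where the plasma and vacuum fields are collinear. Theorem~\ref{thm2} contains Theorem~\ref{thm1}, and we prove it directly.
\end{remark}

\subsection{Strategy of the proof}
The map $\zeta$ solves a wave equation $(\dt^2-X^2)\zeta=-\cA\nabla q+\cdots$. If the pressure force were in $H^4$, Duhamel's formula would solve it. In general the force is only in $H^3$, because the boundary condition for it involves the tangent vector $\dz\zeta\in H^3$. We therefore make the replacement
\[
\dt^2-X^2\quad\longrightarrow\quad \dt^2-X^2-\kappa^2\dz^2,\qquad 0<\kappa\le1 .
\]
The energy of the new operator controls $\kappa\dz\zeta$ in $H^4$. For fixed $\kappa$ the pressure force is then a Lipschitz function of the unknowns with values in $H^4$, and the problem is semilinear (Section~\ref{sec:approx}).

The new term acts like the tension of a second frozen-in field, initially equal to $\kappa e_z$. It produces no boundary term and no error in the energy identities. The estimate uniform in $\kappa$ thus reduces to one inequality for the linearized system, Proposition~\ref{tangential}. We apply it to the $z$-derivative of a solution to get the uniform bound, and to the difference of two solutions to get uniqueness. The weaker hypothesis of Theorem~\ref{thm2} costs only one use of the trace inequality.

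Several ingredients are borrowed. The wave form of the equations is that of \cite{GW}. That a non-collinear field gains a derivative on the boundary, and so permits iteration, is the main observation of \cite{GuNC}. The stabilizing effect of elasticity is known from \cite{Tr,LWZ1}. Mixed stability conditions in elastodynamics are treated in \cite{GFW,LWZ2}, in the latter through a regularized interface equation. Treating the pressure force as a regular function of the Lagrangian variables goes back to Ebin and Marsden \cite{EM}. The tangential estimate uses Alinhac's good unknowns \cite{Al}, as in \cite{MR,GW,Gu}, and the boundary energy of \cite{CL}. Its combination with divergence and curl estimates is also standard. To our knowledge, the use of artificial elasticity to make the problem semilinear is new.

Apart from elementary Sobolev theory and functional analysis, we quote only one result, due to Friedrichs \cite{Fr}: a linear symmetric hyperbolic system on a torus, with smooth coefficients and smooth data, has a global smooth solution.

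\section{Preliminary}

\subsection{Notation}\label{notation}
We put
\[
\langle f,g\rangle=2\pi\int_\Omega fg\,r\,dr\,dz,\qquad \norm{f}_k^2=\sum_{|\alpha|\le k}\langle D^\alpha f,D^\alpha f\rangle,\qquad \int_\Gamma f=2\pi R_0\int_\bT f(R_0,z)\,dz,
\]
where $D^\alpha=\dr^{\alpha_1}\dz^{\alpha_2}$. The space $H^k$ is the completion of $C^\infty([0,R_0]\times\bT)$ in this norm. Equivalently, it consists of the functions whose weak derivatives make the norm finite. No parity in $r$ is imposed. The constants in $\ls$ depend only on $R_0$, $R_S$ and the period.

The space $H^1$ is the axially symmetric part of the usual $H^1$ space of the solid cylinder. Hence $H^1\subset L^6(r\,dr\,dz)$, the embeddings $H^{k+1}\subset H^k$ are compact, and
\begin{equation}\label{trace}
\int_\Gamma f^2\ls\norm{f}_0\norm{f}_1,\qquad\qquad \norm{f}_0\ls\norm{\dr f}_0\quad\text{if }f|_\Gamma=0 .
\end{equation}
A function in $H^2$ has its gradient in $L^6$, so $H^2\subset C(\overline\Omega)$. The divergence theorem in the solid cylinder gives
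\begin{equation}\label{green}
\langle\nabla Q,w\rangle+\langle Q,\Div w\rangle=\int_\Gamma Qw^r\qquad\text{if }Q,w\in H^1,\ \Div w\in H^0 .
\end{equation}

For $k\ge2$, let $H^k_\circ$ be the subspace of functions vanishing on the axis, and let $\cV^k=H^k_\circ\times H^k$. Smooth functions vanishing on the axis are dense in $H^k_\circ$. To see this, truncate the Fourier series in $z$, approximate each coefficient by a smooth function of $r$, and subtract the value of that function at $r=0$. A zero boundary value on $\Gamma$ can be kept in the same way.

\subsection{Product and commutator estimates}
\begin{lemma}
We have
\begin{align}
\norm{fg}_k&\ls\norm{f}_{\max(k,2)}\norm{g}_k,&&0\le k\le4,\label{prod}\\
\norm{[D^\alpha,f]g}_0&\ls\norm{f}_{\max(k,3)}\norm{g}_{k-1},&&1\le|\alpha|\le k\le4,\label{comm}\\
\norm{fg}_k&\ls\norm{f}_k\norm{g}_{k-1}+\norm{f}_{k-1}\norm{g}_k,&&k=3,4.\label{tame}
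\end{align}
\end{lemma}
\begin{proof}
Expand $D^\alpha(fg)$ by Leibniz's rule. Each term is bounded by the right side of \eqref{prod}, using either $H^2\subset L^\infty$ on one factor or $H^1\subset L^4$ on both. The same bound for the pair $(Df,g)$ gives \eqref{comm}. Finally, $D^\alpha(fg)=[D^\alpha,f]g+fD^\alpha g$ gives \eqref{tame}.
\end{proof}

\subsection{Hardy-type inequality}
A change of variables shows that
\begin{equation}\label{dilate}
\norm{g(s\,\cdot,\cdot)}_0\le s^{-1}\norm{g}_0,\qquad 0<s\le1 .
\end{equation}

\begin{lemma}\label{hardy}
Let $f,g\in H^k_\circ$. Then $\norm{f/r}_{k-1}\ls\norm{f}_k$ for $k=2,3,4$, and $\norm{fg/r}_k\ls\norm{f}_k\norm{g}_k$ for $k=3,4$.
\end{lemma}
\begin{proof}
We may take $f$ and $g$ smooth. Put $n=f/r=\int_0^1(\dr f)(sr,z)\,ds$. Each $r$-derivative brings a factor $s$, so \eqref{dilate} gives
\[
\norm{\dr^i\dz^jn}_0\le\norm{\dr^{i+1}\dz^jf}_0\qquad\text{for }i\ge1 .
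\]
For $i=0$, integration by parts in $r$ gives
\[
\norm{\dz^jn}_0^2=\frac1{2R_0}\int_\Gamma(\dz^jf)^2-\langle\dz^jf,\dr\dz^jn\rangle .
\]
The right side is $\ls\norm{f}_k^2$ if $j\le k-2$. If $j=k-1\ge1$, the same is true after one $\dz$ is moved to the first factor. This proves the first claim. The second follows from it, from \eqref{prod} and \eqref{comm}, and from the identity
\[
D^\alpha(gn)=[D^\alpha,g]n+\frac gr\big(D^\alpha f-[D^\alpha,r]n\big).\qedhere
\]
\end{proof}

\subsection{Geometry identities}\label{geometry}
We write $\zeta=(r,z)+\xi$ and always assume $\xi\in\cV^4$ with $\norm{\xi}_4\le\eps$. Here $\eps\le1$ is a small constant depending only on $R_0$, $R_S$ and the period. In particular $|R/r-1|\le\frac12$, and the denominator in \eqref{Ceq} is bounded below. Given a second set of unknowns, marked with bars, we write $\delta g=g-\bar g$.

For $k=3,4$, Lemma~\ref{hardy} makes $H^k_\circ$ a Banach algebra under $f*g=fg/r$, with unit $r$. By the Neumann series, $R=r+\xi^r$ is invertible in it, with inverse $r^2/R$. Hence
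\begin{equation}\label{quotient}
(\xi,f,g)\longmapsto fg/R=f*g*(r^2/R)\in H^k_\circ
\end{equation}
is bounded and Lipschitz in the $H^k$ norms, for $f,g$ in bounded subsets of $H^k_\circ$. Likewise, the Neumann series in the algebra $H^{k-1}$ gives $\norm{\delta(\cF^{-1},r/R)}_{k-1}\ls\norm{\delta\xi}_k$. So for $W\in\cV^k$ and $k=2,3,4$,
\begin{equation}\label{perturb}
\norm{(\Div_\zeta-\Div_{\bar\zeta})W}_{k-1}+\norm{(\curl_\zeta-\curl_{\bar\zeta})W}_{k-1}\ls\norm{\delta\xi}_{\max(k,3)}\norm{W}_k .
\end{equation}

Let $J=(R/r)\det\cF$ be the three-dimensional Jacobian. Its variation and Piola's identity read
\begin{equation}\label{piola}
\frac{d}{ds}\Big|_{s=0}J(\zeta+sW)=J\Div_\zeta W=\Div(J\cF^{-1}W).
\end{equation}
For $\cD\in\{\dt,X,\dz\}$, the chain rule gives
\begin{equation}\label{commute}
\cD D_\zeta W=D_\zeta\cD W-D_\zeta W\,D_\zeta\cD\zeta,\qquad \cD\Div_\zeta W=\Div_\zeta\cD W-\beta(W,\cD\zeta),
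\end{equation}
where $\beta$ is the symmetric form
\[
\beta(V,W)=\tr(D_\zeta V\,D_\zeta W)+V^rW^r/R^2 .
\]

\subsection{The div--curl system}
\begin{lemma}\label{divcurl}
Let $k\in\{2,3,4\}$.

\noindent(i) Every $W\in\cV^k$ satisfies
\begin{equation}\label{normal}
\norm{W}_k\ls\norm{\Div_\zeta W}_{k-1}+\norm{\curl_\zeta W}_{k-1}+\norm{\dz^kW}_0+\norm{W}_0 .
\end{equation}
(ii) For $d,\omega\in H^{k-1}$ and $\phi\in H^k$, there is a unique $W=\cS(d,\omega,\phi)\in\cV^k$ with $\Div W=d$, $\curl W=\omega$ and $W^z=\phi$ on $\Gamma$. Moreover $\norm{W}_k\ls\norm{(d,\omega)}_{k-1}+\norm{\phi}_k$.
\end{lemma}
\begin{proof}
(i) By \eqref{perturb} and density, we may assume that $\xi=0$ and that $W$ is smooth. Put $d=\Div W$, $\omega=\curl W$ and $g=d-\dz W^z=r^{-1}\dr(rW^r)$. Then
\begin{equation}\label{ode}
\frac{W^r}{r}=\int_0^1s\,g(sr,z)\,ds,\qquad \dr W^r=g-\frac{W^r}r,\qquad \dr W^z=\dz W^r-\omega .
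\end{equation}
By \eqref{dilate},
\[
\norm{D^\alpha\dr W}_0\ls\norm{D^\alpha\dz W}_0+\norm{D^\alpha(d,\omega)}_0 .
\]
Use this to replace the $r$-derivatives by $z$-derivatives one at a time, and then interpolate in $z$.

(ii) After subtracting $(0,\phi)$ we may assume $\phi=0$. If $W^z=0$ on $\Gamma$, then
\[
\norm{d}_0^2+\norm{\omega}_0^2=\norm{g}_0^2+\norm{\dr W^z}_0^2+\norm{\dz W}_0^2 .
\]
Indeed, the cross terms are a multiple of $\int_\Omega\big(\dr(rW^r)\dz W^z-\dz(rW^r)\dr W^z\big)dr\,dz$, which vanishes. By \eqref{ode} and \eqref{trace}, this identity bounds $\norm{W}_0$. Applied to $\dz^{k-1}W$, it bounds $\norm{\dz^kW}_0$. With (i) and density, we obtain the estimate and hence uniqueness.

For existence it now suffices to treat data equal to $e^{inz}$ times smooth functions of $r$. Then \eqref{ode} becomes the Volterra system
\[
W^r(r)=r\int_0^1s\,(d-inW^z)(sr)\,ds,\qquad W^z(r)=\alpha+\int_0^r(inW^r-\omega)(s)\,ds .
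\]
For each $\alpha\in\mathbb C$ it has a unique continuous solution, which is smooth on $[0,R_0]$ by induction. The affine map $\alpha\mapsto W^z(R_0)$ is injective by the uniqueness just proved. It therefore takes the value $0$.
\end{proof}

\subsection{The linear evolution}
For $0\le\kappa\le1$, set
\[
Y=\kappa\dz,\qquad \cL(u_1,u_2,u_3)=(Xu_2+Yu_3,\ Xu_1,\ Yu_1).
\]
On triples of vectors, $\cL$ acts componentwise. By \eqref{data}, $\cL$ is skew-symmetric on $H^1$ for $\langle\cdot,\cdot\rangle$, as is $\dz$. Both extend by duality to maps $H^0\to(H^1)'$. By density, the Leibniz rule for $\dz\cL u$ holds in $(H^1)'$ when $u\in H^1$.

\begin{lemma}\label{linear}
The operator $\cL$ generates a group $e^{t\cL}$ of isometries of $H^0$. For $0\le k\le4$ the group is strongly continuous on $H^k$, with norm at most $e^{K_0|t|}$, where $K_0\ls1+\norm{b_0}_4$. It preserves $H^4_\circ$.

If $u\in C([0,T];H^0)$ solves $\dt u=\cL u+F$ in $(H^1)'$, with $F\in L^1(0,T;H^0)$, then Duhamel's formula holds. Consequently
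\begin{equation}\label{duhamel}
\frac{d}{dt}\norm{u}_0^2=2\langle F,u\rangle,\qquad \norm{u(t)}_k\le e^{K_0t}\Big(\norm{u(0)}_k+\int_0^t\norm{F}_k\Big).
\end{equation}
\end{lemma}
\begin{proof}
Approximate $(b_0^r,b_0^z)$ in $H^4$ by smooth fields whose radial components vanish at $r=0$ and $r=R_0$. Their divergences tend to $0$ in $H^3$ by Lemma~\ref{hardy}. Extend these fields, and a smooth datum $u_0$, smoothly and periodically in $r$. Friedrichs' theorem gives a smooth solution of each approximating system.

The energy estimate on $\Omega$ has no boundary term, and $Y$ commutes with $D^\alpha$. So \eqref{comm} gives $\norm{u(t)}_k\le e^{K_0|t|}\norm{u_0}_k$. The restriction of $u$ to the axis solves a homogeneous symmetric system in $(t,z)$, so it vanishes if it does initially.

By weak limits and then density, $\dt u=\cL u$ has a solution with these properties for every $u_0\in H^4$. Skew-symmetry shows that it conserves $\norm{u}_0$ and is unique. This defines the group, which extends to each $H^k$ by density. As $t\to0$, we have $e^{t\cL}u_0\rightharpoonup u_0$ in $H^k$ and $\limsup\norm{e^{t\cL}u_0}_k\le\norm{u_0}_k$. This proves strong continuity.

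Finally, testing the inhomogeneous equation against $e^{t\cL}\varphi$, with $\varphi\in H^4$, gives $\dt(e^{-t\cL}u)=e^{-t\cL}F$.
\end{proof}

\section{Nonlinear approximate system}\label{sec:approx}
Fix a smooth function $\Phi$ with $\Phi(s)=0$ for $s\le R_0/4$ and $\Phi(s)=1/(2s^2)$ for $s\ge R_0/2$. In place of $q$ we use $p=q-C^2\Phi(R)$, which vanishes on $\Gamma$. The vacuum field then enters only through the body force $-C^2\Phi'(R)e_r$.

The unknowns are $\xi$ and $U=(m,\sigma,C)$, where
\[
m=(\nu,b,c)\in(\cV^4)^3,\qquad \sigma=(v^\theta,b^\theta,c^\theta)\in(H^4_\circ)^3,\qquad \norm{U}_k=\norm{(m,\sigma)}_k+|C| .
\]
The components $c$ and $c^\theta$ carry the artificial elasticity. For $0\le\kappa\le1$ we consider
\begin{equation}\label{approx}
\dt\xi=\nu,\qquad \dt m=\cL m+(S-G,0,0),\qquad \dt\sigma=\cL\sigma+\Sigma,\qquad C'=AC .
\end{equation}
Initially $\xi$, $c$ and $c^\theta$ vanish, and the other unknowns take the given values. The source terms are
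\[
S=\Big(\frac{(v^\theta)^2-(b^\theta)^2}{R}-C^2\Phi'(R)\Big)e_r,\qquad \Sigma=\frac1R\big(b^rb^\theta-v^rv^\theta,\ v^rb^\theta-b^rv^\theta,\ 0\big).
\]
The pressure force $G=G(\xi,U)$ is defined by
\begin{equation}\label{Gdef}
\begin{cases}
\Div_\zeta G=f:=\Div_\zeta S-\beta(\nu,\nu)+\beta(b,b)+\beta(c,c)&\text{in }\Omega,\\
\curl_\zeta G=0&\text{in }\Omega,\\
G\cdot\dz\zeta=0&\text{on }\Gamma .
\end{cases}
\end{equation}
Note that $\kappa$ appears only in $\cL$.

From now on $M$ is a bound for $\norm{U}_4$, and also for $\norm{\bar U}_4$ when two states are compared. The letter $K$ denotes constants that depend on $M$ and the data, but not on $\kappa$ or on time. By Section~\ref{geometry}, and by the chain rule for the term $\Phi'(R)$,
\begin{equation}\label{sources}
\begin{gathered}
\norm{(S,\Sigma)}_4+\norm{f}_3+|AC|\le K,\\
\norm{\delta(S,\Sigma)}_k+\norm{\delta f}_{k-1}+|\delta(AC)|\le K(\norm{\delta\xi}_k+\norm{\delta U}_k),\qquad k=3,4 .
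\end{gathered}
\end{equation}
Moreover, $S$ and $\Sigma$ vanish on the axis.

\subsection{Pressure estimates}
\begin{proposition}\label{pressure}
(i) System \eqref{Gdef} has a unique solution $G\in\cV^3$. It has the form $G=\cA\nabla p$ with $p|_\Gamma=0$. We have $\norm{G}_3+\norm{p}_4\le K$ and
\begin{equation}\label{Glip}
\norm{\delta G}_k+\norm{\delta p}_{k+1}\le K(\norm{\delta\xi}_{k+1}+\norm{\delta U}_3),\qquad k=2,3 .
\end{equation}
(ii) If also $\norm{\dz\xi}_4,\norm{\dz\bar\xi}_4\le M$, then $\norm{G}_4\le K$ and
\[
\norm{\delta G}_4\le K(\norm{\delta\xi}_4+\norm{\dz\delta\xi}_4+\norm{\delta U}_4).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{divcurl}(ii), system \eqref{Gdef} is equivalent to $(1-\cT_\xi)G=\cS(f,0,0)$, where
\[
\cT_\xi W=\cS\big((\Div-\Div_\zeta)W,\ (\curl-\curl_\zeta)W,\ -W\cdot\dz\xi\big).
\]
We have $\cT_0=0$. By \eqref{perturb}, \eqref{prod} and \eqref{tame},
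\begin{align*}
\norm{(\cT_\xi-\cT_{\bar\xi})W}_k&\ls\norm{\delta\xi}_{k+1}\norm{W}_k,\qquad k=2,3,\\
\norm{(\cT_\xi-\cT_{\bar\xi})W}_4&\ls\norm{\delta\xi}_4\norm{W}_4+\norm{\dz\delta\xi}_4\norm{W}_3 .
\end{align*}
For small $\eps$, the operator $\cT_\xi$ therefore has norm at most $\frac14$ on $\cV^2$ and on $\cV^3$. In case (ii) we also have $\norm{\cT_\xi W}_4\le\frac14\norm{W}_4+K_1\norm{W}_3$ with $K_1\ls M$. Then $\cT_\xi$ has norm at most $\frac12$ on $\cV^4$ for the equivalent norm $\norm{W}_4+4K_1\norm{W}_3$. In each case the Neumann series inverts $1-\cT_\xi$. All the claims about the size of $G$ and $\delta G$ now follow from \eqref{sources} and
\[
(1-\cT_\xi)\delta G=\cS(\delta f,0,0)+(\cT_\xi-\cT_{\bar\xi})\bar G .
\]

The last two equations of \eqref{Gdef} say that the form $G\cdot d\zeta$ is closed and vanishes along $\Gamma$. Hence $p=-\int_r^{R_0}(G\cdot\dr\zeta)(s,z)\,ds$ satisfies $\nabla p=\cF^TG$. The bounds for $p$ and $\delta p$ follow from \eqref{prod} and \eqref{trace}.
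\end{proof}

\subsection{Solvability}
By a solution of \eqref{approx} we mean one with $\norm{\xi}_4\le\eps$, and with $U$ bounded in $H^4$ and continuous in $H^3$. When $\kappa>0$ we also require $U$ to be continuous in $H^4$.

\begin{proposition}\label{picard}
Let $0<\kappa\le1$. Then \eqref{approx} has a solution on some interval $[0,T]$. Any solution on $[0,T]$ with $\norm{U(T)}_4\le M$ and $\norm{\xi(T)}_4\le\eps/2$ extends beyond $T$ by a time that depends only on $M$, $\kappa$ and the data.
\end{proposition}
\begin{proof}
The pairs $(\xi,U)$ with $c=\kappa\dz\xi$ form a closed subspace for the $H^4$ norm. It contains the initial state, and every solution stays in it. By Lemma~\ref{linear}, the linear system
\[
\dt\xi=\nu,\qquad\dt m=\cL m,\qquad\dt\sigma=\cL\sigma,\qquad C'=0
\]
defines a strongly continuous group on this subspace, because $\dt(c-\kappa\dz\xi)=0$. The remaining terms of \eqref{approx} have no $\xi$ or $c$ component, so they take values in the subspace.

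On the subspace, $\norm{\dz\xi}_4=\kappa^{-1}\norm{c}_4$. Apply \eqref{sources} and Proposition~\ref{pressure}(ii), with $M/\kappa$ in place of $M$. They show that the remaining terms are bounded and Lipschitz in $H^4$ on bounded subsets of $\{\norm{\xi}_4\le\eps\}$. The contraction principle, applied to Duhamel's formula, proves both claims.
\end{proof}

\begin{lemma}\label{constraints}
For $0\le\kappa\le1$, every solution of \eqref{approx} satisfies
\[
b=X\zeta,\qquad c=Y\xi,\qquad \Div_\zeta m:=(\Div_\zeta\nu,\Div_\zeta b,\Div_\zeta c)=0,\qquad J=1 .
\]
The triple $\omega=\curl_\zeta m$ satisfies
\begin{equation}\label{curl}
\dt\omega=\cL\omega+\Psi,\qquad \norm{\Psi}_3\le K,\qquad \norm{\delta\Psi}_2\le K(\norm{\delta\xi}_3+\norm{\delta U}_3).
\end{equation}
\end{lemma}
\begin{proof}
The first two identities follow by integration in time. Thus $(\dt\zeta,X\zeta,Y\zeta)=(\nu,b,c+\kappa e_z)$, and the constant vector $\kappa e_z$ contributes nothing to \eqref{commute}. Put $d=\Div_\zeta m$. By \eqref{commute} and the symmetry of $\beta$,
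\[
\dt d_1=Xd_2+Yd_3+f-\Div_\zeta G,\qquad \dt d_2=Xd_1,\qquad \dt d_3=Yd_1 .
\]
So $\dt d=\cL d$. Since $d(0)=0$, we get $d=0$, and then $\dt J=Jd_1=0$.

In the same way, \eqref{commute} and $\curl_\zeta G=0$ give the equation for $\omega$. The term $\Psi$ is the sum of $(\curl_\zeta S,0,0)$ and a quadratic expression in $D_\zeta m$ with constant coefficients. Its bounds follow from \eqref{prod} and \eqref{sources}.
\end{proof}

\section{A priori estimates}
We now assume the hypotheses of Theorem~\ref{thm2}. The aim of this section is the following bound.

\begin{theorem}\label{uniform}
There is a time $T_0>0$ such that, for every $\kappa\in(0,1]$, system \eqref{approx} has a solution on $[0,T_0]$ with
\[
\norm{\xi}_4\le\eps/2,\qquad \norm{(m,\sigma)}_4\ls1+M_0,\qquad |C-C(0)|\le1 .
\]
These solutions satisfy \eqref{sign} below on $[0,T_0]$.
\end{theorem}

\subsection{The sign condition}
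Consider a solution of \eqref{approx} on $[0,T]$, with $0\le\kappa\le1$, $T\le1$ and $\norm{U}_4\le M$. The equations give $\norm{\dt\xi}_4+\norm{\dt U}_3\le K$. Applying \eqref{Glip} to the states at two different times, we obtain
\begin{equation}\label{time}
\norm{\dt\xi}_4+\norm{\dt U}_3+\norm{\dt G}_3+\norm{\dt p}_4\le K .
\end{equation}
Put $a=-\dr p|_\Gamma$, so that $|\dt a|\le K$. Since $c(0)=0$, we have $p(0)=q_0-C(0)^2\Phi(r)$. Hence $a(0)=a_0$ for every $\kappa$.

The compact set $\{a_0\le\lambda/2\}$ does not meet $\gamma$, so $|b_0^z|$ has a positive lower bound on it. We can therefore fix $\mu\ge0$, depending only on the data, with $a_0+\mu(b_0^z)^2\ge\lambda/2$ on all of $\Gamma$. If $KT\le\lambda/4$, it follows that
\begin{equation}\label{sign}
a+\mu(b_0^z)^2\ge\lambda/4\qquad\text{on }\Gamma\times[0,T].
\end{equation}

\subsection{Tangential estimates}
Fix an interval $I=[t_0,t_0+\tau]\subset[0,T]$ and a number $N\ge0$. We write $O_k$ for any quantity whose norm in $L^\infty(I;H^k)$ is at most $KN$. In the next statement, dots label the unknowns of the linearized system; they are not time derivatives.

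\begin{proposition}\label{tangential}
Assume \eqref{sign}. Let $W\in C(I;\cV^4)$, $\dot p\in C(I;H^4)$ and $\dot m=(\dot\nu,\dot b,\dot c)\in C(I;(\cV^3)^3)$ satisfy
\begin{gather}
W(t_0)=0,\qquad \dt W=\dot\nu,\qquad \dot p|_\Gamma=0,\qquad \dot m,\ \dot p,\ XW,\ YW=O_3,\label{L1}\\
\dt\dot m=\cL\dot m-\big(\cA(\nabla\dot p-(DW)^TG),0,0\big)+O_3,\label{L2}\\
\dt\Div_\zeta W=O_3 .\label{L3}
\end{gather}
Then, for $t\in I$,
\[
\norm{\dz^3\dot m(t)}_0\le\norm{\dz^3\dot m(t_0)}_0+KN\sqrt\tau .
\]
\end{proposition}
\begin{proof}
By \eqref{L1}, $\norm{W}_3\le KN\tau$. Define
\[
w=\cF^{-1}\dz^3W,\qquad h=w^r|_\Gamma,\qquad E=(D_\zeta\nu)\,\dz^3W,
\]
and introduce the good unknowns
\[
V=\dz^3\dot\nu-E=\cF\dt w,\qquad Q=\dz^3\dot p-G\cdot\dz^3W=\dz^3\dot p-\nabla p\cdot w .
\]
We have $w,Q\in C(I;H^1)$, $w\in C^1(I;H^0)$ and $V,Q=O_0$. Since $p$ and $\dot p$ vanish on $\Gamma$,
\begin{equation}\label{Qbdry}
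Q=ah\qquad\text{on }\Gamma .
\end{equation}

\emph{Step 1: the interior identity.} The coefficients $\cA$ and $G$ are bounded in $H^3$, while $\nabla\dot p$ and $DW$ are $O_2$. By \eqref{comm} and the boundedness of $DG$,
\[
\dz^3\big(\cA(\nabla\dot p-(DW)^TG)\big)=\cA\big(\nabla\dz^3\dot p-(D\dz^3W)^TG\big)+O_0=\cA\nabla Q+O_0 .
\]
Also $[\dz^3,\cL]\dot m=O_0$ by \eqref{comm}.

By \eqref{time}, the matrix $D_\zeta\nu$ and its first derivatives in space and time are bounded pointwise. By \eqref{L1} and \eqref{comm}, each of $\dt$, $X$ and $Y$ applied to $\dz^3W$ gives $O_0$. Hence $\dt E$, $XE$ and $YE$ are $O_0$.

Applying $\dz^3$ to \eqref{L2}, we find that $\cU=(V,\dz^3\dot b,\dz^3\dot c)$ solves
\[
\dt\cU=\cL\cU-(\cA\nabla Q,0,0)+O_0\qquad\text{in }(H^1)' .
\]
Since $\cA\nabla Q\cdot V=\nabla Q\cdot\dt w$, the identity in \eqref{duhamel} gives
\begin{equation}\label{interior}
\frac d{dt}\norm{\cU}_0^2+2\langle\nabla Q,\dt w\rangle\le KN^2 .
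\end{equation}

\emph{Step 2: the pressure term.} By \eqref{piola} and $J=1$,
\[
\Div w=\Div_\zeta\dz^3W=\dz^3\Div_\zeta W-\sum_{i,j}[\dz^3,\cA_{ij}](DW)_{ij}-\Big[\dz^3,\frac rR\Big]\frac{W^r}{r}.
\]
The coefficients $\cA$ and $r/R$, and their time derivatives, are bounded in $H^3$. By Lemma~\ref{hardy}, $DW$ and $W^r/r$ and their time derivatives are $O_2$. So \eqref{comm} and \eqref{L3} give $\dt\Div w=O_0$.

For $s,t\in I$, apply \eqref{green} to $Q(t)+Q(s)$ and $w(t)-w(s)$. By \eqref{Qbdry}, the boundary integrand is
\[
(ah^2)(t)-(ah^2)(s)-\big(a(t)-a(s)\big)h(t)h(s).
\]
It follows that $\int_\Gamma ah^2$ is Lipschitz in time. Dividing by $t-s$ and letting $s\to t$, we get for almost every $t$
\[
2\langle\nabla Q,\dt w\rangle=\frac d{dt}\int_\Gamma ah^2-\int_\Gamma(\dt a)h^2-2\langle Q,\dt\Div w\rangle .
\]
Thus \eqref{interior} becomes
\begin{equation}\label{energy}
\frac d{dt}\Big(\norm{\cU}_0^2+\int_\Gamma ah^2\Big)\le KN^2+K\int_\Gamma h^2 .
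\end{equation}

\emph{Step 3: the sign of the boundary energy.} On $\Gamma$ we have $b_0^z\dz^3W=X\dz^2W$. In $\Omega$,
\[
\norm{X\dz^2W}_0\le KN\tau,\qquad X\dz^2W=\dz^2XW-[\dz^2,X]W=O_1 .
\]
The trace inequality \eqref{trace} gives $\int_\Gamma(b_0^z)^2h^2\le KN^2\tau$. So \eqref{sign} implies
\[
\int_\Gamma ah^2\ge\frac\lambda4\int_\Gamma h^2-KN^2\tau .
\]
Since $h(t_0)=0$, integration of \eqref{energy} yields
\[
\norm{\cU(t)}_0^2+\frac\lambda4\int_\Gamma h(t)^2\le\norm{\cU(t_0)}_0^2+KN^2\tau+K\int_{t_0}^t\!\int_\Gamma h^2 .
\]
As $\cU=O_0$, Gronwall's lemma gives $\int_\Gamma h^2\le KN^2$. The last term above is therefore at most $KN^2\tau$. Finally, $\norm{\cU-\dz^3\dot m}_0=\norm{E}_0\le KN\tau$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}
Let $\kappa>0$. Consider a solution on $[0,T]$ with $\norm{U}_4\le M$, where $T\le1$ is small enough for \eqref{sign}. We apply Proposition~\ref{tangential} with $I=[0,T]$, $N=1$ and
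\[
(W,\dot m,\dot p)=\dz(\xi,m,p).
\]
We check its hypotheses. The fields $W=c/\kappa$ and $\dot p=G\cdot\dz\zeta$ are continuous in $H^4$, by Proposition~\ref{pressure}(ii). Only this qualitative fact uses $\kappa>0$. Condition \eqref{L1} holds because
\[
\norm{p}_4\le K,\qquad XW=\dz(b-b(0))-[\dz,X]\xi,\qquad YW=\dz c .
\]
Differentiating $\nabla p=\cF^TG$ gives $\dz G=\cA(\nabla\dot p-(DW)^TG)$. Since $\dz S$ and $[\dz,\cL]m$ are $O_3$, this proves \eqref{L2}. Finally, $\Div_\zeta W=\dz J=0$. We conclude that
\[
\norm{\dz^4m}_0\le M_0+K\sqrt T .
\]

The other estimates are immediate. By \eqref{time}, $\norm{m}_0\le M_0+KT$ and $|C-C(0)|\le KT$. By \eqref{duhamel}, \eqref{curl} and \eqref{sources},
\[
\norm{\curl_\zeta m}_3\le2M_0+KT,\qquad \norm{\sigma}_4\le M_0+KT .
\]
Since $\Div_\zeta m=0$, inequality \eqref{normal} gives
\[
\norm{(m,\sigma)}_4\le c_*M_0+K\sqrt T\qquad\text{on }[0,T],
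\]
where $c_*\ge1$ depends only on $R_0$, $R_S$ and the period.

Now take $M=c_*M_0+|C(0)|+3$. Choose $T_0\le1$ with $K\sqrt{T_0}\le1$, $KT_0\le\lambda/4$ and $MT_0\le\eps/2$. For $T\le T_0$, the bound $\norm{U}_4\le M$ on $[0,T]$ implies $\norm{U}_4\le M-1$ and $\norm{\xi}_4\le\eps/2$ there. By continuity and Proposition~\ref{picard}, the solution exists on $[0,T_0]$ and obeys the stated bounds. \qed

\section{Local well-posedness of \eqref{mhd}}
\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
\emph{Existence.} The solutions of Theorem~\ref{uniform} are bounded in $H^4$ and, by \eqref{time}, uniformly Lipschitz in time with values in $H^3$. By the Arzel\`a--Ascoli theorem, they converge in $C([0,T_0];H^3)$ along a sequence $\kappa\to0$. The limit $(\xi,U)$ obeys the same $H^4$ bounds at every time.

By \eqref{Glip} with $k=2$, the forces $G$ converge in $C([0,T_0];H^2)$ to $G(\xi,U)$, and the coefficients $a$ converge uniformly. Hence the limit solves \eqref{approx} with $\kappa=0$ and satisfies \eqref{sign}. In particular $c$ and $c^\theta$ vanish.

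Set $q=p+C^2\Phi(R)$ and $\Theta=\theta+\int_0^tv^\theta/R\,dt'$. The equation for $b^\theta$ in \eqref{approx} is equivalent to
\[
\dt(b^\theta/R)=X(v^\theta/R),
\]
and so to the second formula in \eqref{frozen}. Together with Lemma~\ref{constraints}, this shows that we have a solution of \eqref{mhd}--\eqref{Ceq}. Theorem~\ref{uniform} gives \eqref{bound}, and \eqref{time} gives $q\in C([0,T_0];H^4)$.

\smallskip
\emph{Uniqueness.} Mark a second solution with bars. Let $t_0$ be the largest time up to which the two agree, and suppose $t_0<T_0$. The field $\bar\xi$ is continuous in $H^4$, and $\norm{\bar\xi}_4\le\eps/2$ up to time $t_0$. So $\norm{\bar\xi}_4\le\eps$ up to time $t_0+\tau$ for small $\tau$.

We first show that the second solution solves \eqref{approx} on this interval, with $\kappa=0$, $\bar c=0$ and $\bar c^\theta=0$. Only its pressure has to be identified. By \eqref{piola}, $\bar J=1$ and $\Div_{\bar\zeta}\bar b=\Div(b_0^r,b_0^z)=0$. Take the divergence of the momentum equation and use \eqref{commute}. This shows that $\bar p=\bar q-\bar C^2\Phi(\bar R)$ is a weak solution of
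\[
\Div(\bar\cA^T\bar\cA\nabla\bar p)=\bar f,\qquad \bar p|_\Gamma=0 .
\]
This problem is coercive, and the axis has zero $H^1$ capacity, so there is at most one solution in $H^1$. Hence $\bar p$ is the pressure given by Proposition~\ref{pressure}.

Enlarge $M$ so that it bounds both solutions. Let $I=[t_0,t_0+\tau]$ and
\[
N=\sup_I\norm{\delta U}_3,\qquad (W,\dot m,\dot p)=\delta(\xi,m,p).
\]
We check the hypotheses of Proposition~\ref{tangential}. The continuity requirements follow from \eqref{time}. We have $\norm{W}_3\le N\tau$, $XW=\delta b$ and $Y=0$. By \eqref{Glip}, $\delta G=O_2$ and $\dot p=O_3$. This proves \eqref{L1}.

For the other two conditions we use a consequence of \eqref{tame}: \emph{if two factors are both $O_2$ and both bounded in $H^3$, then their product is $O_3$.} Subtracting the identities $\nabla p=\cF^TG$ for the two solutions gives
\[
\delta G=\cA\big(\nabla\dot p-(DW)^TG\big)+\cA(DW)^T\delta G .
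\]
The last term is $O_3$ by this rule, and $\delta S=O_3$ by \eqref{sources}. This proves \eqref{L2}.

Next, $J$ is a cubic polynomial in $y=(\cF,R/r)$, and $J(y)=J(y-\delta y)=1$. By \eqref{piola}, the linear term in its Taylor expansion at $y$ is $-\Div_\zeta W$. Hence $\Div_\zeta W$ is a sum of monomials in $y$ and $\delta y$, each with at least two factors $\delta y$. The quantities $y$, $\bar y$, $\dt y$ and $\dt\bar y$ are bounded in $H^3$, while $\delta y$ and $\dt\delta y$ are $O_2$. The same rule gives \eqref{L3}.

Since $\delta m(t_0)=0$, Proposition~\ref{tangential} yields
\[
\norm{\dz^3\delta m}_0\le KN\sqrt\tau .
\]
Subtracting the two copies of \eqref{approx} and of \eqref{curl}, and using \eqref{duhamel} and \eqref{sources}, we also get
\[
\norm{\delta m}_0+\norm{\delta\omega}_2+\norm{\delta\sigma}_3+|\delta C|\le KN\tau .
\]
Finally,
\[
\Div_\zeta\delta m=-(\Div_\zeta-\Div_{\bar\zeta})\bar m,\qquad \curl_\zeta\delta m=\delta\omega-(\curl_\zeta-\curl_{\bar\zeta})\bar m .
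\]
By \eqref{perturb}, both have $H^2$ norm at most $KN\tau$. Inequality \eqref{normal} with $k=3$ now gives $N\le KN\sqrt\tau$. So $N=0$ for small $\tau$, and then $\zeta$, $\Theta$ and $q$ also agree on $I$. This contradicts the choice of $t_0$.
\end{proof}

\end{document}
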